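\documentclass[aps,prd,reprint,nofootinbib,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{titlesec}
\titleformat{\paragraph}[runin]{\itshape}{}{0em}{}[.---]
\titlespacing{\paragraph}{\the\parindent}{0em}{0em}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\dx}{\mathrm{d}}
\newcommand{\bmf}[1]{\mathbf{#1}}
\newcommand{\w}{\omega}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Rn}{\mathfrak{R}}
\newcommand{\hb}{\bar h}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Ionization and stimulated pair creation in diffuse scalar clouds\\ around binary black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light scalar field can form bound states that engulf a binary black hole. Absorption at the moving horizons has been predicted to make a state with angular momentum $(\ell,m)$ grow whenever $\ell+m$ is even and $\mu<m\Omega$, where $\mu$ is the scalar's mass and $\Omega$ is the orbital frequency. That prediction treats the binary's gravitational field as static. In this paper, we include the oscillating part of the field, with retardation, and obtain the complete leading-order growth rate of every bound state in closed form. Two more processes contribute: ionization depletes the cloud, while stimulated pair creation feeds it. They compete with the horizon term when $\ell=2$ and exceed it by a factor $v^{4-2\ell}$ when $\ell\geq3$, where $v\ll1$ is the orbital velocity. For circular orbits, and away from discrete resonances, we show that none of the instabilities predicted for $\mu>\Omega$ survives. Instead, every state with $m\geq1$ grows below a unique critical mass, even if the binary has no horizons. We also find parametric resonances whose growth rates on a fixed orbit scale as $v^{20}\Omega$ (circular) and $v^{14}\Omega$ (eccentric), compared with $v^{23}\Omega$ for the fastest horizon-driven mode. All of these rates remain small compared with the rate of inspiral.
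\end{abstract}

\maketitle

\section{Introduction}

The bound states of a light scalar field around a single black hole are well understood. Their spectrum is hydrogenlike, and the flux across the horizon alone decides which of them grow~\cite{Detweiler,Brito}. Around a binary, the same question is harder to answer, because the spacetime is not stationary and a bound state can also leak to infinity.

Analytic growth rates for this problem were obtained by Wong~\cite{Wong2020}, using the effective field theory (EFT) of Refs.~\cite{WDG,Wong2019}. For a cloud much larger than a circular binary, Wong found that the state $(n,\ell,m)$ grows if $\ell+m$ is even and $\mu<m\Omega$. This mechanism, named orbital superradiance, therefore supplies an unstable mode for every value of $\mu/\Omega$ within the EFT. Numerical evolutions have since found a lifetime for the monopole that agrees with this result~\cite{Ikeda}, and have shown that a pair of absorbers orbiting in a flat cavity is indeed unstable~\cite{Ribeiro}.

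A separate line of work concerns the binary's time-dependent gravitational field. A companion can ionize the cloud of an individual black hole~\cite{Baumann}, and the analogous process for a field surrounding the whole binary has been studied by Tomaselli~\cite{Tomaselli}, Guo~et~al.~\cite{Guo}, and Roy~et~al.~\cite{Roy}. The analytic calculations in these papers use the Schr\"odinger equation with an instantaneous Newtonian potential, which is appropriate when $\mu\gg\Omega$. For much lighter fields, the creation of free particles from the vacuum by a binary has recently been discussed in Refs.~\cite{Franchino,Rahvar}.

None of these results determines whether a cloud grows when $\mu\sim\Omega$, which is where orbital superradiance is strongest. Reference~\cite{Wong2020} keeps only the static monopole of the metric. The Newtonian approximation does not apply either, since the ejected particles are relativistic and most of the cloud lies in the binary's wave zone. Our goal in this paper is to compute the full leading-order rate in this regime and to identify the states that grow.

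The physical picture is as follows. A circular binary supplies energy mainly in units of $2\Omega$. A bound particle that absorbs one unit escapes, and the cloud is depleted. If $\mu<\Omega$, however, the same unit can instead create two particles, one bound and one free. This process is stimulated by the particles already present, so it amplifies the cloud at a rate proportional to its occupation number. Classically, the cloud grows by emitting waves of negative norm, much as the modes of a rotating star can grow by radiating~\cite{FS}. Neither process is forbidden by the helical symmetry of the spacetime, as both leave $\w-m\Omega$ unchanged. We will see that they, and not the horizons, control all but a few of the lowest multipoles.

We set up the EFT in Sec.~\ref{sec:eft} and solve for the outgoing radiation in Sec.~\ref{sec:pert}. Section~\ref{sec:bound} contains our main results, namely the growth rates \eqref{eq:general} and \eqref{eq:circular} and the classification of unstable states in Table~\ref{tab:summary}. Resonances are studied in Sec.~\ref{sec:res}, and we conclude in Sec.~\ref{sec:discussion}. Appendices~\ref{app:overlap}--\ref{app:checks} bound the error in an overlap integral, estimate the terms we omit, and rederive two limits of the radiation amplitude by independent methods. We set $\hbar=c=1$ and use the signature $(-,+,+,+)$.

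\section{Effective field theory}
\label{sec:eft}

We consider a real, minimally coupled test field on the spacetime of a binary with total mass $M=M_1+M_2$ and symmetric mass ratio $\nu=M_1M_2/M^2$. The black holes have horizon areas $A_N$ and follow a fixed Keplerian orbit $\bmf z_N(t)$ about the origin, with semimajor axis $a$, eccentricity $e<1$, and characteristic velocity $v=a\Omega=(GM\Omega)^{1/3}$. The orbital angular momentum points along the positive $z$ axis, and any spins lie along the same axis.

\paragraph{Multipole moments}
Mass, momentum, and angular momentum are conserved, so the leading time dependence of the metric comes from the second mass moment
\begin{equation}
 I^{ij}(t)=\sum_N M_N\bmf z_N^i\bmf z_N^j=\sum_{\sigma\in\Omega\mathbb Z}I^{ij}_\sigma e^{-i\sigma t}.
\end{equation}
We separate its trace by writing $I_\sigma^{ij}=Q_\sigma^{ij}+\frac13\delta^{ij}I_\sigma$, and abbreviate $Q_\sigma(\bmf n)=Q^{ij}_\sigma n_in_j$ for a unit vector $\bmf n$. Define $\hb^{\mu\nu}$ by $\sqrt{-g}g^{\mu\nu}=\eta^{\mu\nu}-\hb^{\mu\nu}$. In harmonic gauge, the retarded field at frequency $\sigma\neq0$ is~\cite{Thorne,Blanchet}
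\begin{subequations}
\label{eq:metric}
\begin{align}
 \hb^{00}_\sigma&=2GI_\sigma^{ij}\,\partial_i\partial_j(e^{i\sigma r}/r),\\
 \hb^{0i}_\sigma&=2iG\sigma I_\sigma^{ij}\,\partial_j(e^{i\sigma r}/r),\\
 \hb^{ij}_\sigma&=-2G\sigma^2I_\sigma^{ij}\,e^{i\sigma r}/r.
\end{align}
\end{subequations}
The derivatives are understood in the sense of distributions. Note that $\hb^{ij}$ includes the gravitational stresses that hold the binary together, as it must if $\partial_\mu\hb^{\mu\nu}$ is to vanish.

\paragraph{Expansion parameters}
We take $v\to0$ while holding $\nu$, $e$, the quantum numbers of the cloud, and the ratio
\begin{equation}
 f=\mu/\Omega
\end{equation}
fixed. In units of $1/\Omega$, the black holes then have size $v^3$, the orbit has size $v$, the emitted waves have wavelengths of order unity, and the cloud's Bohr radius $r_B=(GM\mu^2)^{-1}$ is $f^{-2}v^{-3}$. All of our results hold at leading order in this limit. Until Sec.~\ref{sec:res}, we assume that $2f$ is not an integer.

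\paragraph{Equation of motion}
Linearizing the Klein--Gordon equation in $\hb^{\mu\nu}$, with $\sqrt{-g}=1-\hb/2$ and $\hb=\eta_{\mu\nu}\hb^{\mu\nu}$, and adding the absorption term of Refs.~\cite{WDG,Wong2019} gives
\begin{align}
 &\Big(\Box-\mu^2+\frac{2GM\mu^2}{r}\Big)\phi
 \nonumber\\
 &\quad=V\phi+\sum_NA_N\delta^{(3)}(\bmf x-\bmf z_N)\frac{\dx}{\dx t}\phi(t,\bmf z_N).
 \label{eq:eom}
\end{align}
Here $\Box$ is the flat wave operator, and
\begin{equation}
 V=\sum_{\sigma\neq0}e^{-i\sigma t}V_\sigma,\qquad
 V_\sigma=\hb_\sigma^{\mu\nu}\partial_\mu\partial_\nu-\tfrac12\mu^2\hb_\sigma .
 \label{eq:V}
\end{equation}
Setting $V=0$ and expanding the last term of \eqref{eq:eom} about the origin returns the equation solved in Ref.~\cite{Wong2020}. The terms that \eqref{eq:eom} still omits are estimated in Appendix~\ref{app:power}.

\section{Perturbative solution}
\label{sec:pert}

Since \eqref{eq:eom} is real and linear, we may work with a complex solution and add its conjugate at the end. We first relate the growth rate to the amplitude of the outgoing radiation, and then compute that amplitude.

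\subsection{Sidebands and charge balance}

When the rhs of \eqref{eq:eom} is neglected, the bound state $u=(n,\ell,m)$ is $\phi^{(0)}=\psi_ue^{-iE_nt}/\sqrt{2\mu}$, where $\psi_u$ is a normalized hydrogen wave function and $E_n=\mu[1+\mathcal O(v^6)]$. For $r\ll r_B$, one has $\psi_u\simeq\Rn_{n\ell}\Y_{\ell m}(\bmf x)$, where $\Y_{\ell m}=r^\ell Y_{\ell m}$ is a harmonic polynomial and~\cite{Wong2020}
\begin{equation}
 \Rn_{n\ell}^2=\frac{(n+\ell)!}{2(n-\ell-1)!}\,
 \frac{(2GM\mu^2)^{2\ell+3}}{[(2\ell+1)!]^2\,n^{2\ell+4}}.
 \label{eq:R}
\end{equation}

Each $V_\sigma$ sources a sideband at the frequency $\w=\mu+\sigma$. Its wave number satisfies $k^2=\w^2-\mu^2=K\sigma^2$, where
\begin{equation}
 K=1+2\mu/\sigma .
\end{equation}
The sideband propagates if $K>0$, which happens either when $\sigma>0$ (so that $\w>\mu$) or when $\sigma<-2\mu$ (so that $\w<-\mu$). An outgoing wave has $\sgn k=\sgn\w$, and hence $k=\sigma\sqrt K$ in both cases.

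Because $2f\notin\mathbb Z$, each sideband stays a distance of order $\Omega$ from $\w=\pm\mu$. The monopole potential then changes its magnitude only at relative order $GM\Omega=v^3$, and we may use the flat Green's function. Up to an irrelevant Coulomb phase, the field at large distances in the direction $\bmf n$ is
\begin{align}
 \phi^{(1)}&\simeq-\frac{1}{\sqrt{2\mu}}\sum_{\sigma:\,K>0}S_\sigma(\bmf n)\frac{e^{ikr-i\w t}}{4\pi r},
 \label{eq:far}\\
 S_\sigma(\bmf n)&=\int\dx^3\bmf x\,e^{-i\bmf k\cdot\bmf x}\,V_\sigma\psi_u ,
 \label{eq:Sdef}
\end{align}
where $\bmf k=k\bmf n$ and $\partial_t\to-i\mu$ inside $V_\sigma$. Here and below, sums over sidebands exclude $\sigma=0$.

Now consider the current $J^\mu=2\im(\phi^*\sqrt{-g}g^{\mu\nu}\partial_\nu\phi)$. Its charge $\mathcal N$ equals unity for $\phi^{(0)}$, and counts the particles in the cloud. This current is conserved in any real metric, so only the horizons contribute to its divergence:
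\begin{equation}
 \partial_\mu J^\mu=2\sum_NA_N\delta^{(3)}(\bmf x-\bmf z_N)\im\Big(\phi^*\frac{\dx\phi}{\dx t}\Big).
 \label{eq:div}
\end{equation}
The amplitude of the cloud grows at the rate $\Gamma_u=\langle\dot{\mathcal N}\rangle/2\mathcal N$, where the brackets denote an orbital average. We integrate \eqref{eq:div} over a large ball and note that each wave in \eqref{eq:far} carries a flux $J^r=2k|\phi|^2$, while cross terms between different frequencies average to zero. It follows that
\begin{equation}
 \Gamma_u=\Gamma_u^H+\Gamma_u^G,
\end{equation}
where the horizon and gravitational contributions are
\begin{align}
 \Gamma_u^H&=\frac{1}{2\mu}\sum_NA_N\big\langle|\psi_u(\bmf z_N)|^2(m\dot\varphi_N-\mu)\big\rangle,
 \label{eq:GH}\\
 \Gamma_u^G&=-\frac{1}{32\pi^2\mu}\sum_{\sigma:\,K>0}k\oint\dx^2\bmf n\,|S_\sigma(\bmf n)|^2,
 \label{eq:GG}
\end{align}
and $\varphi_N$ is the azimuth of $\bmf z_N$. The terms with $\sigma>0$ are negative and describe ionization. Those with $\sigma<-2\mu$ have $k<0$; they are positive and describe stimulated pair creation.

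\subsection{Radiation amplitude}

It is convenient to compute first the action of $V_\sigma$ on a plane wave $e^{-iEt+i\bmf p\cdot\bmf x}$. Let $\w=E+\sigma$, $\bmf q=\bmf k-\bmf p$, and $\bmf P=E\bmf q-\sigma\bmf p=E\bmf k-\w\bmf p$. The Fourier transform of $e^{i\sigma r}/r$ is $4\pi/(\bmf q^2-\sigma^2)$ away from its pole, so \eqref{eq:metric} and \eqref{eq:V} yield
\begin{align}
 \mathcal M&\equiv\int\dx^3\bmf x\,e^{-i\bmf k\cdot\bmf x}V_\sigma e^{i\bmf p\cdot\bmf x}
 \nonumber\\
 &=8\pi G\,\frac{I_\sigma^{ij}(P_iP_j-\frac12\mu^2q_iq_j)+\frac12\mu^2\sigma^2I_\sigma}{\bmf q^2-\sigma^2}.
 \label{eq:M}
\end{align}

Although the gravitational wave fills the whole cloud, it is never in phase with the outgoing scalar wave, because $k^2-\sigma^2=2\mu\sigma\neq0$. As in the photoelectric effect far above threshold~\cite{BS}, the overlap \eqref{eq:Sdef} is therefore sensitive only to the form of $\psi_u$ at $r\ll r_B$. We show in Appendix~\ref{app:overlap} that
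\begin{equation}
 S_\sigma=\Rn_{n\ell}\,\Y_{\ell m}(-i\partial_{\bmf p})\,\mathcal M\big|_{\bmf p=0,\,E=\mu},
 \label{eq:local}
\end{equation}
up to a relative error of order $v^3$.

A harmonic polynomial in $\partial_{\bmf p}$, evaluated at $\bmf p=0$, annihilates any smooth multiple of $\bmf p^2$. We may thus set $\bmf p^2=0$ in \eqref{eq:M}. The denominator becomes $2(\mu\sigma-\bmf k\cdot\bmf p)$, and $\bmf P^2=\mu\w(\bmf q^2-\sigma^2)-\mu^2\sigma^2$. The pole then cancels from the trace part, which leaves
\begin{align}
 \mathcal M&=\frac{4\pi G}{3}\mu(2\w-\mu)I_\sigma
 +\frac{2\pi GQ_\sigma^{ij}}{\mu\sigma-\bmf k\cdot\bmf p}\Big[\mu^2k_ik_j
 \nonumber\\
 &\quad-2\mu(2\w-\mu)k_ip_j+(2\w^2-\mu^2)p_ip_j\Big].
 \label{eq:Mnull}
\end{align}
The first term does not depend on $\bmf p$ or $\bmf n$, so it connects only an $\ell=0$ cloud to an outgoing monopole.

Denote the contribution of the second term by $S^Q_\sigma$. We expand its denominator in powers of $\bmf k\cdot\bmf p$ and use
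\begin{equation}
 \Y_{\ell m}(\partial_{\bmf p})(\bmf k\cdot\bmf p)^\ell=\ell!\,\Y_{\ell m}(\bmf k),
\end{equation}
together with the first two derivatives of this identity with respect to $\bmf k$. After substituting $\mu=\sigma(K-1)/2$ and $\w=\sigma(K+1)/2$ in the square brackets, we find
\begin{align}
 S^Q_\sigma&=C_\sigma Q_\sigma^{ij}\bigg[k_ik_j-\frac{K+3}{\ell K}k^2k_i\partial_j
 \nonumber\\
 &\qquad+\frac{K^2+6K+1}{4\ell(\ell-1)K^2}k^4\partial_i\partial_j\bigg]\Y_{\ell m}(\bmf k),
 \label{eq:Sop}\\
 C_\sigma&=(-i)^\ell\,\frac{2\pi G\mu^2\,\ell!\,\Rn_{n\ell}}{(\mu\sigma)^{\ell+1}}.
\end{align}
The derivatives now act on $\bmf k$. The second term in \eqref{eq:Sop} is absent if $\ell=0$, and the third is absent if $\ell\leq1$.

\subsection{Partial waves}

The polynomial $Q_\sigma^{ij}k_ik_j\Y_{\ell m}$ has a unique decomposition $H_{\ell+2}+k^2H_\ell+k^4H_{\ell-2}$, where $H_L$ is harmonic and of degree $L$. Applying the Laplacian once and then again, and using $\nabla^2(k^{2j}H_L)=2j(2j+2L+1)k^{2j-2}H_L$, gives
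\begin{subequations}
\begin{align}
 Q_\sigma^{ij}k_i\partial_j\Y_{\ell m}&=(\ell+\tfrac32)H_\ell+(2\ell+1)k^2H_{\ell-2},\\
 Q_\sigma^{ij}\partial_i\partial_j\Y_{\ell m}&=(4\ell^2-1)H_{\ell-2}.
\end{align}
\end{subequations}
If $\Pi_L$ denotes the projector onto spherical harmonics of degree $L$, then \eqref{eq:Sop} becomes
\begin{equation}
 S^Q_\sigma=C_\sigma k^{\ell+2}\sum_{s=0,\pm2}F_s(K)\,\Pi_{\ell+s}[Q_\sigma Y_{\ell m}],
 \label{eq:S}
\end{equation}
with the form factors
\begin{subequations}
\label{eq:F}
\begin{align}
 F_2&=1,\qquad F_0=-\frac{3(K+2\ell+3)}{2\ell K},\\
 F_{-2}&=\frac{3K^2+6(2\ell+1)K+4\ell^2-1}{4\ell(\ell-1)K^2}.
\end{align}
\end{subequations}
In all such sums, $s=0$ is included only for $\ell\geq1$ and $s=-2$ only for $\ell\geq2$. Appendix~\ref{app:checks} reproduces the limit $K\to\infty$ of \eqref{eq:S} from Newtonian gravity, and the limit $K\to1$ from a calculation in Bondi gauge.

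\section{Bound states}
\label{sec:bound}

\subsection{Growth rates}

Different partial waves do not interfere in \eqref{eq:GG}. Inserting \eqref{eq:S} and the first term of \eqref{eq:Mnull}, we obtain
\begin{widetext}
\begin{equation}
 \Gamma_u^G=-G^2\Rn_{n\ell}^2\sum_{\sigma:\,K>0}\bigg[
 \frac{(\ell!)^2\sigma^3K^{\ell+5/2}}{8\mu^{2\ell-1}}\sum_sF_s^2(K)\,\big\|\Pi_{\ell+s}[Q_\sigma Y_{\ell m}]\big\|^2
 +\frac{\delta_{\ell0}}{18}\,\mu\sigma\sqrt K\,(\mu+2\sigma)^2|I_\sigma|^2\bigg],
 \label{eq:general}
\end{equation}
\end{widetext}
where $\|\cdot\|$ is the $L^2$ norm on the unit sphere. Together with \eqref{eq:GH}, this is the leading-order rate for any bound state and any eccentricity.

For the rest of this section, the orbit is circular. The horizon term is then
\begin{equation}
 \Gamma^H_u=|Y_{\ell m}(\tfrac\pi2,0)|^2\,\Rn_{n\ell}^2\,\frac{m-f}{2f}\sum_NA_N|\bmf z_N|^{2\ell},
 \label{eq:Wong}
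\end{equation}
which is the growth rate found in Ref.~\cite{Wong2020}. The trace of $I^{ij}$ is constant, and the only oscillating moments are
\begin{equation}
 Q_{\pm2\Omega}(\bmf n)=\tfrac14\nu Ma^2\sin^2\theta\,e^{\pm2i\varphi},
 \label{eq:Qcirc}
\end{equation}
for which $K=1\pm f$. Define the angular weights $g_s(m)=\|\Pi_{\ell+s}[\sin^2\theta\,e^{2i\varphi}Y_{\ell m}]\|^2$. Two applications of the recurrence
\begin{align}
 \sin\theta\,e^{i\varphi}Y_{\ell m}&=\sqrt{\tfrac{(\ell-m)(\ell-m-1)}{(2\ell-1)(2\ell+1)}}\,Y_{\ell-1,m+1}
 \nonumber\\
 &\quad-\sqrt{\tfrac{(\ell+m+1)(\ell+m+2)}{(2\ell+1)(2\ell+3)}}\,Y_{\ell+1,m+1}
\end{align}
show that, with $\Lambda=\ell(\ell+1)$,
\begin{subequations}
\label{eq:g}
\begin{align}
 g_2(m)&=\frac{24\binom{\ell+m+4}{4}}{(2\ell+1)(2\ell+3)^2(2\ell+5)},\\
 g_0(m)&=\frac{4[\Lambda-m(m+1)][\Lambda-(m+1)(m+2)]}{(2\ell-1)^2(2\ell+3)^2},\\
 g_{-2}(m)&=\frac{24\binom{\ell-m}{4}}{(2\ell-3)(2\ell-1)^2(2\ell+1)}.
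\end{align}
\end{subequations}
By complex conjugation, the weights for $\sigma=-2\Omega$ are $g_s(-m)$. Equation~\eqref{eq:general} therefore reduces to
\begin{subequations}
\label{eq:circular}
\begin{align}
 \Gamma^G_u&=\frac{(G\nu Ma^2\,\ell!\,\Rn_{n\ell})^2\,\Omega^3}{16\,\mu^{2\ell-1}}\,\Delta_{\ell m}(f),\\
 \Delta_{\ell m}(f)&=\Theta(1-f)W_{\ell,-m}(1-f)-W_{\ell m}(1+f),\\
 W_{\ell m}(K)&=K^{\ell+5/2}\sum_sg_s(m)F_s^2(K),
\end{align}
\end{subequations}
where $\Theta$ is the step function. The first term in $\Delta_{\ell m}$ is due to pair creation and the second to ionization.

Since $\Rn_{n\ell}^2\propto v^{6\ell+9}$ at fixed $\Omega$, the two contributions scale as
\begin{equation}
 \Gamma_u^H\sim v^{8\ell+15}\,\Omega,\qquad
 \Gamma_u^G\sim v^{6\ell+19}\,\Omega.
 \label{eq:scaling}
\end{equation}
The reason for this difference is simple. The horizons sample the cloud at $r\sim a$, deep inside its centrifugal barrier. The gravitational field samples it at $r\sim a/v$, where the density is larger by $v^{-2\ell}$. For $\ell\geq3$, this more than makes up for the weaker coupling.

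\subsection{Instability thresholds}

\paragraph{Sign of the gravitational term}
By \eqref{eq:F} and \eqref{eq:g}, $W_{\ell m}$ is a nonzero sum of positive powers of $K$ with nonnegative coefficients. It vanishes at $K=0$ and is strictly increasing. Hence $\Delta_{\ell m}(f)$ is continuous, strictly decreasing, and negative for $f\geq1$. It has a zero at some $f>0$ if and only if $\Delta_{\ell m}(0)>0$.

To find this sign, let $\delta g_s=g_s(-m)-g_s(m)$. The sum $\sum_sg_s(m)=\oint\sin^4\theta\,|Y_{\ell m}|^2$ is even in $m$, so $\sum_s\delta g_s=0$. Eliminating $\delta g_2$ gives
\begin{equation}
 \Delta_{\ell m}(0)=[F_0^2(1)-1]\,\delta g_0+[F_{-2}^2(1)-1]\,\delta g_{-2}.
\end{equation}
Both square brackets are positive, because
\begin{equation}
 F_0(1)=-\frac{3(\ell+2)}{\ell},\quad
 F_{-2}(1)=\frac{(\ell+1)(\ell+2)}{\ell(\ell-1)}.
 \label{eq:F1}
\end{equation}
For $1\leq m\leq\ell$, we have $\delta g_{-2}\geq0$ since $\binom{\ell+m}{4}\geq\binom{\ell-m}{4}$, while
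\begin{equation}
 \delta g_0=\frac{16m(2\Lambda-2m^2-1)}{(2\ell-1)^2(2\ell+3)^2}>0 .
\end{equation}
Thus $\Delta_{\ell m}(0)$, which is odd in $m$, has the sign of $m$. We conclude that $\Gamma^G_u<0$ for all $f>0$ if $m\leq0$. For each $m\geq1$, there is a unique $f_{\ell m}\in(0,1)$ such that
\begin{equation}
 \sgn\Gamma_u^G=\sgn(f_{\ell m}-f).
 \label{eq:sign}
\end{equation}

These thresholds are pure numbers, independent of $n$, the masses, and the spins. For the states with $m=\ell$, they follow from
\begin{equation}
 W_{\ell\ell}=\frac{4(\ell+1)(\ell+2)}{(2\ell+3)(2\ell+5)}K^{\ell+5/2}
\end{equation}
and, for the lowest three multipoles,
\begin{subequations}
\label{eq:Wlow}
\begin{align}
 W_{1,-1}&=\tfrac{8}{175}K^{7/2}+\tfrac{36}{25}K^{3/2}(K+5)^2,\\
 W_{2,-2}&=\tfrac{8}{735}K^{9/2}+\tfrac{6}{49}K^{5/2}(K+7)^2
 \nonumber\\&\quad+\tfrac{3}{40}K^{1/2}(K^2+10K+5)^2,
 \label{eq:W2}\\
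 W_{3,-3}&=\tfrac{8}{2079}K^{11/2}+\tfrac{4}{135}K^{7/2}(K+9)^2
 \nonumber\\&\quad+\tfrac{1}{840}K^{3/2}(3K^2+42K+35)^2 .
\end{align}
\end{subequations}
Substituting the endpoints shows that $f_{11}\in(0.75,0.76)$, $f_{22}\in(0.55,0.56)$, and $f_{33}\in(0.31,0.32)$.

\paragraph{Competition with the horizons}
According to \eqref{eq:scaling}, the horizon term dominates for $(\ell,m)=(0,0)$ and $(1,\pm1)$, where the result of Ref.~\cite{Wong2020} is therefore unchanged. The gravitational term dominates for $\ell\geq3$, and also when $\ell+m$ is odd, since \eqref{eq:Wong} then vanishes. For $(2,0)$ and $(2,-2)$, the two terms are comparable and both negative.

Only $(\ell,m)=(2,2)$ remains. Its total rate is
\begin{equation}
 \Gamma_{n22}=\frac{(G\nu Ma^2\Rn_{n2})^2}{4f^3}\big[\Delta_{22}(f)+\beta f^2(2-f)\big],
 \label{eq:22}
\end{equation}
where, because $A_N\leq16\pi G^2M_N^2$,
\begin{equation}
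 \beta=\frac{15\sum_NA_N|\bmf z_N|^4}{16\pi(G\nu Ma^2)^2}\leq15(1-2\nu)<15 .
\end{equation}
The bracket in \eqref{eq:22} is positive for $f\leq1/2$, as $f_{22}>1/2$. At $f=1$ it equals $\beta-\frac{16}{21}2^{9/2}$, which is negative. It is also strictly decreasing for $f\geq1/2$. Indeed, the derivative of its second term is at most $4\beta/3<20$. For $1/2\leq f<1$, we have $W_{22}'\geq\frac{24}{7}(3/2)^{7/2}>14$, while the two lowest powers in \eqref{eq:W2} give
\begin{equation}
 W_{2,-2}'\geq\tfrac{3}{40}\big(\tfrac{25}{2}K^{-1/2}+150K^{1/2}\big)>6 .
\end{equation}
For $f\geq1$, the bound $W_{22}'>38$ suffices on its own. The rate \eqref{eq:22} thus changes sign exactly once, at some $f_\star\in(f_{22},1)$. For nonspinning black holes of equal mass, $\beta=15/2$ and $f_\star\simeq0.68$, whereas the horizon term alone would put the threshold at $f=2$.

\begin{table*}
\caption{Scaling of the rate $\Gamma_u$ and the condition for growth around a circular binary, in the limit $v\to0$ at fixed $f=\mu/\Omega$ with $2f\notin\mathbb Z$. The thresholds $f_\star$ and $f_{\ell m}$ all lie strictly between $0$ and $1$.}
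\label{tab:summary}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 &\multicolumn{2}{c}{Horizons only~\cite{Wong2020}}&\multicolumn{2}{c}{Complete leading order}\\
 States&$|\Gamma_u|/\Omega$&Growth&$|\Gamma_u|/\Omega$&Growth\\
 \hline
 $\ell=0$&$v^{15}$&never&$v^{15}$&never\\
 $\ell=1$, $m=\pm1$&$v^{23}$&$m=1$, $f<1$&$v^{23}$&$m=1$, $f<1$\\
 $\ell=2$, $m$ even&$v^{31}$&$m=2$, $f<2$&$v^{31}$&$m=2$, $f<f_\star$\\
 $\ell\geq3$, $\ell+m$ even&$v^{8\ell+15}$&$f<m$&$v^{6\ell+19}$&$m\geq1$, $f<f_{\ell m}$\\
 $\ell+m$ odd&$0$&never&$v^{6\ell+19}$&$m\geq1$, $f<f_{\ell m}$
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab:summary} collects these results. \emph{A bound state grows only if $m\geq1$. Every such state does grow when $\mu$ lies below a unique threshold, and none of these thresholds exceeds $\Omega$.}

The changes are large. Consider the states with $\ell=m=3$ around nonspinning black holes of equal mass, for which \eqref{eq:Wong} and \eqref{eq:circular} give
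\begin{equation}
 \frac{\Gamma^G_{n33}}{\Gamma^H_{n33}}=\frac{144}{35}\,\frac{\Delta_{33}(f)}{v^2f^4(3-f)} .
\end{equation}
The state $(4,3,3)$ was identified in Ref.~\cite{Wong2020} as the fastest-growing mode for $2<f<3$. Throughout this interval, ionization exceeds the superradiant gain by more than $80/v^2$. At $f=0.2$, in contrast, the same state grows about $3\times10^3/v^2$ times faster than the horizons alone would allow.

\subsection{Mode mixing}

Like the rate in Ref.~\cite{Wong2020}, $\Gamma_u$ describes a cloud for as long as it occupies the state $u$. The stationary corrections to the metric that we have dropped conserve $\mathcal N$, but over many orbits they can mix in states of lower $\ell$, whose rates are larger. In general, then, $\Gamma_u$ should be read as an initial rate.

For a circular orbit, these corrections preserve both $m$ and the reflection parity $(-1)^{\ell+m}$. If $n\leq|m|+2$, no other state with the same values of these two quantities is degenerate with $u$, and none has a lower $\ell$. For such states, $\Gamma_u$ is also the exponent that governs late times. They include the whole family $(\ell+1,\ell,\ell)$ of fastest-growing modes in Ref.~\cite{Wong2020}.

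\section{Parametric resonances}
\label{sec:res}

When a harmonic $\sigma$ of the orbit is close to $2\mu$, both members of a pair can be created in bound states. The resulting growth is of first order in $V$, and so can be much faster. Parametric instabilities of this general type are known for nonminimally coupled scalars in oscillating stars~\cite{Stars}. Here we give two examples that require only minimal coupling.

Let $E_u$ be the real frequency of the state $u$, including its small conservative shifts, and suppose that the detuning $\delta=E_u-\sigma/2$ is much smaller than the level spacing. We insert the real field $\phi=[c(t)\psi_ue^{-iE_ut}+\text{c.c.}]/\sqrt{2\mu}$ into \eqref{eq:eom}, project onto $\psi_u$, and keep the slowly varying terms. This gives
\begin{equation}
 2i\mu(\dot c-\Gamma_uc)=\mathcal C\,c^*e^{2i\delta t},\quad
 \mathcal C=\int\dx^3\bmf x\,\psi_u^*V_\sigma\psi_u^*,
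\end{equation}
where $\Gamma_u$ accounts for the nonresonant channels. The equations for $ce^{-i\delta t}$ and its conjugate have constant coefficients, and their exponents are
\begin{equation}
 \Gamma_u\pm\sqrt{\lambda_u^2-\delta^2},\qquad\lambda_u=|\mathcal C|/2\mu .
 \label{eq:floquet}
\end{equation}

The metric still carries the phase $e^{i\sigma r}$, so the argument of Appendix~\ref{app:overlap} now applies to both wave functions. We therefore need \eqref{eq:M} near $\bmf k=\bmf p=0$, with $E=-\mu$, $\w=\mu$, and $\sigma=2\mu$.

\paragraph{Circular orbits}
Take $u=(2,1,1)$ and $\sigma=2\Omega$, so that $\mu\simeq\Omega$. This is the only state with $n=2$ and $m=1$, and so it pairs only with itself. The part of \eqref{eq:M} that is bilinear in $\bmf k$ and $\bmf p$ is $-6\pi GQ_\sigma^{ij}k_ip_j$. Using \eqref{eq:Qcirc} and $\Y_{11}=-\sqrt{3/8\pi}\,(x+iy)$, we find
\begin{equation}
 \mathcal C=-6\pi GQ_\sigma^{ij}\,\partial_i\psi_u^*\partial_j\psi_u^*\big|_{\bmf x=0}
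 =-\tfrac94G\nu Ma^2\Rn_{21}^2 .
\end{equation}
Since $\Rn_{21}^2=1/(24r_B^5)$,
\begin{equation}
 \lambda_{211}=\tfrac{3}{64}\,\nu v^{20}\,\Omega .
 \label{eq:l211}
\end{equation}
For comparison, the largest rate in Ref.~\cite{Wong2020} is $\Gamma^H_{211}=\frac14\nu^2v^{23}f^9(1-f)\Omega$, attained for nonspinning black holes at $f=9/10$. At the center of the resonance, \eqref{eq:l211} exceeds this maximum by a factor of about $4.8/(\nu v^3)$.

\paragraph{Eccentric orbits}
The trace of $I^{ij}$ oscillates when $e\neq0$. The Fourier series of the squared separation on a Keplerian orbit~\cite{PM} gives $I_{j\Omega}=-2\nu Ma^2J_j(je)/j^2$ for $j\geq1$, where $J_j$ is a Bessel function. At $\bmf k=\bmf p=0$, \eqref{eq:M} equals $-4\pi G\mu^2I_\sigma$. The ground state has $|\psi_u(0)|^2=1/(\pi r_B^3)$, so for $\mu\simeq j\Omega/2$ we obtain
\begin{equation}
 \lambda_{100}=\nu J_j(je)\,v^2(GM\mu)^4\mu .
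 \label{eq:l100}
\end{equation}
This must overcome absorption, which by \eqref{eq:GH} satisfies $|\Gamma^H_{100}|\leq8(1-2\nu)(GM\mu)^5\mu$. Ionization is negligible in comparison. As $GM\mu=jv^3/2$, one of the exponents in \eqref{eq:floquet} is positive at $\delta=0$ whenever
\begin{equation}
 v<\frac{\nu J_j(je)}{4j(1-2\nu)} .
\end{equation}
A sufficiently wide eccentric binary can therefore amplify the spherical ground state, which orbital superradiance always damps. For $j=1$, the rate is $\lambda_{100}=\nu J_1(e)v^{14}\Omega/32$.

\section{Discussion}
\label{sec:discussion}

Three processes change the number of particles in a diffuse cloud around a binary black hole: exchange with the horizons, ionization, and stimulated pair creation. We have computed them within a single expansion, which shows that the first is sufficient only for $(\ell,m)=(0,0)$ and $(1,\pm1)$. For circular orbits, including the other two removes the tower of nonresonant instabilities previously predicted at $\mu>\Omega$. It also makes every corotating state unstable at low enough mass, including those that vanish in the orbital plane.

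This second instability needs no dissipation. The rate \eqref{eq:general} depends on the source only through $M$ and $I^{ij}$, so it applies equally to a pair of compact stars that interact with the scalar through gravity alone. In that case, \eqref{eq:sign} is the whole answer for a circular orbit, and the $(2,1,1)$ state grows when $\mu\lesssim0.75\,\Omega$.

Our results do not improve the observational prospects. A circular orbit shrinks at the rate $\frac{64}{5}\nu v^5\Omega$~\cite{PM}, which exceeds every rate found here. The nonresonant rates are established over a few orbits, so they remain meaningful as instantaneous rates during an inspiral. The exponential growth in Sec.~\ref{sec:res}, however, requires the orbit to be held fixed. An inspiraling binary sweeps through each resonance and changes the amplitude of the cloud only by a small fraction, of order $\lambda_u/\dot\Omega^{1/2}$.

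Several questions remain open. We have worked at leading order in $v$ with the quantum numbers fixed, and have controlled higher orders by power counting, not by uniform bounds. We have also not classified all of the resonances at integer $2f$, or followed the late-time mixing of degenerate states. Finally, \eqref{eq:general} shows that the higher harmonics of an eccentric orbit keep pair creation open when $\mu>\Omega$. It would be interesting to determine whether this can outweigh ionization when the eccentricity is large.

\appendix

\section{Overlap integral}
\label{app:overlap}

Here we derive \eqref{eq:local}. Write $\psi_u=\Rn_{n\ell}\Y_{\ell m}(\bmf x)\rho(\kappa r)$, where $\kappa=1/(nr_B)\sim v^3\Omega$ and $\rho(y)$ is $e^{-y}$ times a polynomial, with $\rho(0)=1$. We use only that $\rho$ is smooth and rapidly decreasing on $[0,\infty)$, which implies
\begin{equation}
 \big|\partial_r^j[\rho(\kappa r)-1]\big|\leq c_j\,\kappa\,r^{1-j}\qquad(j\geq0)
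 \label{eq:rho}
\end{equation}
with constants $c_j$ independent of $\kappa$. Each term in $V_\sigma\psi_u$ is a product of derivatives of $e^{i\sigma r}/r$ and of $\psi_u$, with at most two derivatives in total. We split \eqref{eq:Sdef} into an inner and an outer part using a smooth radial cutoff at $r\sim1/\Omega$.

In the inner part, replacing $\rho$ by $1$ changes the integrand by $\mathcal O(\Rn_{n\ell}\,\kappa\,r^{\ell-2})$, which is integrable. The delta function in $\partial_i\partial_j(1/r)$ is unaffected, since $\rho(0)=1$.

In the outer part, only finitely many spherical harmonics appear. The angular integral gives spherical Bessel functions, and so leaves a finite sum of radial integrals whose integrands are the cutoff times $r^be^{i(\sigma\pm k)r}\partial_r^j\rho(\kappa r)$, for integers $b$ and $j$. The frequencies $\sigma\pm k$ are nonzero and of order $\Omega$. We may therefore integrate by parts as often as we like, gaining one power of $1/r$ each time. Once the integrals converge absolutely with a power to spare, \eqref{eq:rho} shows that replacing $\rho$ by $1$ again costs $\mathcal O(\kappa)$.

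It follows that $S_\sigma/\Rn_{n\ell}$ tends to a limit as $\kappa\to0$, with an error of order $\kappa$, and that this limit does not depend on $\rho$. To evaluate it, choose $\rho(y)=e^{-y^2}$. The Fourier transform of $\Y_{\ell m}\rho$ is then exponentially small away from $\bmf p=0$ and tends to $(2\pi)^3\Y_{\ell m}(i\partial_{\bmf p})\delta^{(3)}(\bmf p)$. As $\mathcal M$ is smooth near $\bmf p=0$, this proves \eqref{eq:local}. The same steps apply to the integral $\mathcal C$ in Sec.~\ref{sec:res}, where the only phase is $e^{i\sigma r}$.

\section{Power counting}
\label{app:power}

This Appendix estimates the effects that were left out of the growth rates. We set $\Omega=1$, so that the amplitude \eqref{eq:S} scales as $S_\sigma\sim GMa^2\Rn_{n\ell}\sim v^5\Rn_{n\ell}$.

\paragraph{Corrections to the metric}
By Appendix~\ref{app:overlap}, every momentum in the overlap integral is of order unity. A mass moment of order $L$ thus contributes $GMa^L\Rn_{n\ell}$, which is smaller than $S_\sigma$ by $v^{L-2}$ for every $\ell$. Current moments cost one more power of $v$, and post-Newtonian corrections to the moments cost $v^2$. Nonlinear terms cost $GM/a=v^2$ in the near zone and $GM\Omega=v^3$, up to logarithms, in the wave zone. Their oscillating parts are still outgoing waves, so they are not enhanced by the size of the cloud. Stationary terms of any order leave \eqref{eq:div} intact and do not generate sidebands.

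\paragraph{Cross terms}
The absorption term in \eqref{eq:eom} also sources sidebands, which were studied in Ref.~\cite{Wong2020}. Their amplitude is at most $A_Na^\ell\Rn_{n\ell}\sim v^{\ell+1}S_\sigma$. Conversely, the sidebands sourced by $V$ can be absorbed. Their lowest partial wave has degree $|\ell-2|$ or, for the trace term, zero. At $r\sim a$ they are therefore no larger than $S_\sigma a^{\ell-2}\sim v^3\Rn_{n\ell}a^\ell$, which is small compared with $\psi_u$ there.

\paragraph{Higher horizon multipoles}
Decompose the field about one of the black holes into local multipoles $(l,m')$. The low-frequency absorption probabilities of a Kerr black hole~\cite{Starobinsky,Detweiler} imply that each contributes a rate of order
\begin{equation}
 (GM)^{2l+2}\,|\partial^l\psi_u|^2\,(1+|m'\Omega_H|),
\end{equation}
where the horizon's angular velocity obeys $|\Omega_H|\lesssim1/GM$. Since $|\partial^l\psi_u|\lesssim\Rn_{n\ell}a^{\ell-l}$, a multipole with $l\geq1$ is suppressed relative to $v^{8\ell+15}$ by at least $v^{4l-3}$, and by $v^{4l}$ if $m'=0$. This is negligible whenever \eqref{eq:Wong} is nonzero or $\ell\geq2$. The remaining case is $(\ell,m)=(1,0)$, for which $\Gamma^G_u\sim v^{25}$. This state is odd under $z\to-z$, so its local dipole has $m'=0$. Its absorption rate is then of order $v^{27}$, which is again negligible.

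\section{Limiting cases}
\label{app:checks}

\paragraph{Newtonian limit}
For $0<\sigma\ll\mu$, retardation may be neglected, and the quadrupolar part of $V_\sigma$ is $2\mu^2$ times the Newtonian potential $-3GQ_\sigma(\bmf n)/2r^3$. Expanding the plane wave in \eqref{eq:Sdef} gives
\begin{equation}
 S^Q_\sigma=-\frac{12\pi G\mu^2\Rn_{n\ell}}{k^\ell}\sum_L(-i)^L\,\mathcal I_L\,\Pi_L[Q_\sigma Y_{\ell m}],
\end{equation}
where, with an exponential regulator understood,
\begin{equation}
 \mathcal I_L=\int_0^\infty\dx x\,x^{\ell-1}j_L(x)
 =\frac{2^{\ell-2}\sqrt\pi\,\Gamma(\frac{L+\ell}{2})}{\Gamma(\frac{L-\ell+3}{2})}.
\end{equation}
Thus $\mathcal I_{\ell+2}=2^\ell\ell!/3$, and the coefficients of the three partial waves are in the ratio $1:-3/(2\ell):3/[4\ell(\ell-1)]$. This agrees with \eqref{eq:S} for $K\to\infty$, where $k^2\simeq2\mu\sigma$.

In the same limit, \eqref{eq:circular} gives the ionization rate of the ground state as
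\begin{equation}
 2|\Gamma^G_{100}|\simeq\tfrac{4}{15}\,\nu^2\mu\,(GM\mu)^2(a/r_B)^{13/4}.
\end{equation}
This holds for $kr_B\gg1$. The estimate with exponent $9/4$ in Ref.~\cite{Guo} was made under the opposite assumption, $kr_B\ll1$.

\paragraph{Wave-zone limit}
For $\sigma\gg\mu$ and $\ell\geq2$, the overlap can be computed from the radiation field alone. We do so in Bondi gauge, which also tests the gauge invariance of \eqref{eq:S}. Let $\gamma_{AB}$ and $D_A$ be the metric and derivative on the unit sphere. At linear order, $\sqrt{-g}$ is unperturbed, and the leading terms at large $r$ are~\cite{FN}
\begin{gather}
 \delta g^{rr}=-\frac{D_AD_BC^{AB}}{2r},\qquad
 \delta g^{rA}=\frac{D_BC^{AB}}{2r^2},
 \nonumber\\
 \delta g^{AB}=-\frac{C^{AB}}{r^3}.
\end{gather}
The quadrupole formula gives $C_{AB}=(D_AD_B+3\gamma_{AB})Z$ with $Z=-G\sigma^2Q_\sigma(\bmf n)$. It follows that $D^BC_{AB}=-2D_AZ$ and $D_AD_BC^{AB}=12Z$.

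At fixed retarded time, the cloud has the profile $\phi=\Rn_{n\ell}r^\ell e^{-i\mu r}Y_{\ell m}$. The outgoing part of the plane wave in \eqref{eq:Sdef}, projected onto $Y_{Lm'}$, has the profile $\chi=2\pi iY^*_{Lm'}/(\sigma r)$. The corresponding component of $S^Q_\sigma$ is
\begin{equation}
 \int r^2\dx r\oint\dx^2\bmf n\;\delta g^{\alpha\beta}\,\partial_\alpha\chi\,\partial_\beta\phi .
\end{equation}
After integrating by parts, every radial integral reduces to $\int_0^\infty\dx r\,r^{\ell-2}e^{-i\mu r}=(\ell-2)!/(i\mu)^{\ell-1}$. The angular derivatives can be removed in the same way, since $Z$, $Y_{\ell m}$, and $Y_{Lm'}$ are eigenfunctions of $-D^2$ with eigenvalues $6$, $\Lambda$, and $\Lambda'=L(L+1)$. The result is
\begin{gather}
 S^Q_\sigma=(-i)^\ell\,\frac{2\pi G\sigma(\ell-2)!\,\Rn_{n\ell}}{\mu^{\ell-1}}\sum_LX_L\,\Pi_L[Q_\sigma Y_{\ell m}],
 \nonumber\\
 X_L=6+\Lambda-\Lambda'-\tfrac32(\Lambda+\Lambda')+\tfrac14(\Lambda-\Lambda')^2 .
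\end{gather}
For $L=\ell+2$, $\ell$, and $\ell-2$, the coefficient $X_L$ equals $\ell(\ell-1)$, $-3(\ell-1)(\ell+2)$, and $(\ell+1)(\ell+2)$, respectively. Comparison with \eqref{eq:F1} shows that this reproduces \eqref{eq:S} at $K=1$, including its normalization and phase.

\end{document}
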